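\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[textwidth=16cm,textheight=24cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\kk}{\Bbbk}
\newcommand{\kb}{\overline{\Bbbk}}
\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\rk}{rank}

\title{Smoothability and equations of secant varieties:\\ short proofs over any field}
\author{Claude}
\date{Autonomous unpublished manuscript}

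\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Buczy\'nski and Jelisiejew that a finite subscheme of a smooth variety is smoothable in that variety exactly when it is abstractly smoothable, and that both properties can be tested on connected components. The proof needs no complete rings and no reduction to a curve. We also reprove their two theorems on secant varieties of Veronese reembeddings. There, linear algebra takes the place of Macaulay's bound, Gotzmann's persistence theorem and regularity estimates.
\end{abstract}

{\footnotesize\noindent\textbf{keywords:} finite scheme, smoothing, discriminant, secant variety, catalecticant.}

\section{Introduction}

This article has two aims. The first is to simplify the proof of the main theorem of Buczy\'nski and Jelisiejew on smoothability \cite[Theorem~1.1]{BJ}. The second is to do the same for their two theorems on secant varieties. The base field $\kk$ is arbitrary. We take definitions from \cite{BJ}, but none of its results, and the proofs rely only on textbook material.

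\subsection{Smoothability}

A \emph{smoothing} of a finite $\kk$-scheme $R$ is a finite flat morphism $Z\to T$ with irreducible base and smooth generic fibre, together with a $\kk$-rational point $t\in T$ and an isomorphism $Z_t\simeq R$. If one exists, $R$ is \emph{abstractly smoothable}. A finite subscheme $R\subset X$ is \emph{smoothable in $X$} if $Z$ can be chosen as a closed subscheme of $X\times T$ with $Z_t=R$.

\begin{thm}[{\cite[Theorem~1.1]{BJ}}]\label{main}
For a finite subscheme $R$ of a smooth $\kk$-variety $X$, the following are equivalent:
\begin{enumerate}
\item $R$ is abstractly smoothable;
\item $R$ is smoothable in $X$;
\item all connected components of $R$ are abstractly smoothable;
\item all connected components of $R$ are smoothable in $X$.
\end{enumerate}
\end{thm}

Special cases appeared in \cite{CN,CEVV,BB}; see also \cite[Theorem~5.1]{Je}. The proof in \cite{BJ} first makes the base a complete local domain of dimension one, using the Artin--Tate theorem. It then splits the family by the structure theorem for finite algebras over complete rings, lifts the embedding order by order, and passes to the limit.

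In Section~\ref{sec:smooth} a single lemma replaces these steps. We write down the equations for extending a map $R\to Y$ to the family, and use their solution scheme as the new base. For smooth $Y$ this base change is flat, so the discriminant remains a nonzerodivisor. Taking $Y$ to be a union of charts of $X$ embeds the family, and taking $Y$ to be two points splits it.

The ingredients are classical. The solution scheme is a Weil restriction, whose smoothness is well known \cite[\S7.6]{BLR}. For its use in comparing Hilbert schemes with moduli of finite algebras, and for structure constants and discriminants, see \cite{Po,HJNTY}. The concluding use of Nakayama's lemma is as in \cite{BJ}. Along the way we obtain the following statement without Hilbert schemes.

\begin{prop}[{cf.\ \cite[Proposition~1.2]{BJ}}]\label{field}
Let $\kk\subset\KK$ be a field extension. A finite $\kk$-scheme $R$ is abstractly smoothable if and only if $R_\KK$ is abstractly smoothable over $\KK$.
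\end{prop}

\subsection{Secant varieties}

Let $X\subset\PP^n$ be a projective variety, defined as a scheme by forms of degree at most $\delta$, where $\delta\ge0$. Let $r,d\ge1$. We write $\nu_d$ for the Veronese embedding, $\langle\,\cdot\,\rangle$ for the linear span, and $\sigma_r$ for the $r$-th secant variety. Its definition over an arbitrary field is recalled in Section~\ref{sec:points}.

\begin{thm}[{\cite[Theorem~1.5]{BJ}}]\label{section}
If $X$ is smooth and $d\ge\delta+r-1$, then
\[
\sigma_r(\nu_d(X))=\bigl(\sigma_r(\nu_d(\PP^n))\cap\langle\nu_d(X)\rangle\bigr)_\red .
\]
\end{thm}

Over $\mathbb C$ and for large $d$, this is due to Buczy\'nski, Ginensky and Landsberg \cite{BGL}. Their proof and that of \cite{BJ} construct an auxiliary smoothable subscheme of $X$, see \cite[Theorem~1.4]{BJ}. We avoid that construction: it is enough to map a smoothing to $X$, without embedding it.

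Now embed $X$ in $\PP(H^0(\cO_X(d))^*)$. For a vector bundle $\cE$ on $X$, a functional $v$ on $H^0(\cO_X(d))$ defines a bilinear form $\phi_\cE(v)$ on $H^0(\cE)\times H^0(\cE^*(d))$. Its minors of size $m+1$ define a subscheme $(\rk\phi_\cE\le m)$. Consider the condition
\begin{itemize}
\item[$(\star)$] all finite Gorenstein subschemes of $X_{\kb}$ of degree at most $r$ are smoothable in $X_{\kb}$.
\end{itemize}

\begin{thm}[{\cite[Theorem~1.6]{BJ}}]\label{minors}\leavevmode
\begin{enumerate}
\item Assume that $(\star)$ holds, that $d\ge\delta+r-1$, and that $H^0(\cO_{\PP^n}(d))\to H^0(\cO_X(d))$ is onto. Then for $r\le i\le d-r$,
\[
\sigma_r(\nu_d(X))=(\rk\phi_{\cO_X(i)}\le r)_\red .
\]
\item Assume that $(\star)$ fails and $d\ge2r-1$. Then, with $\cE$ running through all vector bundles on $X$,
\[
\sigma_r(\nu_d(X))\subsetneq\bigcap_\cE(\rk\phi_\cE\le r\cdot\rk\cE)_\red .
\]
\end{enumerate}
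\end{thm}

These statements include the explicit bounds of \cite[Section~7]{BJ}, where the ideal sheaf $\mathcal I_X$ is assumed to be $\delta$-regular. Indeed, $\mathcal I_X(\delta)$ is then globally generated, and $H^1(\mathcal I_X(d))=0$ for $d\ge\delta-1$ \cite[Lecture~14]{Mu}.

For the hard step of (i), the article \cite{BJ} refers to Buczy\'nska and Buczy\'nski \cite[Theorem~1.5]{BB}. Their proof uses Macaulay's bound and Gotzmann's persistence theorem, and the refinement \cite{BK} uses relative versions of both. We instead read off the required finite scheme from commuting matrices. This idea comes from flat extension theorems \cite{LM,BBM}. The closest version is that of Yang \cite[Theorem~B and Lemma~2.2]{Ya}, whose criterion involves an injectivity condition and a prolongation condition besides a rank bound. In our range of degrees, the rank bound alone produces the matrices and makes them commute. Part (ii) follows the plan of \cite[Theorem~1.4]{BB}, combined with an observation of Ga\l\k{a}zka \cite{Ga}.

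\subsection{Overview}

Section~\ref{sec:prelim} lists the standard facts we need. Section~\ref{sec:smooth} contains the whole proof of Theorem~\ref{main} and of Proposition~\ref{field}. Section~\ref{sec:spans} treats spans of finite schemes, and Section~\ref{sec:secant} deduces Theorems~\ref{section} and~\ref{minors}.

\section{Preliminaries}\label{sec:prelim}

As in \cite{BJ}, schemes are separated and locally Noetherian over $\kk$, and varieties are reduced and of finite type. A finite scheme $R$ has \emph{degree} $\dim_\kk\cO(R)$. It is \emph{Gorenstein} if the $\cO(R)$-module $\cO(R)^*$ is cyclic.

\begin{itemize}
\item[(F1)] A finitely presented $A$-algebra $C$ is smooth if and only if, for every $A$-algebra $D$ with a nilpotent ideal $I$, every $A$-algebra map $C\to D/I$ lifts to $D$. Smooth algebras are flat \cite[17.3.1, 17.5.1]{EGA}.

\item[(F2)] An $A$-algebra $B$ with a finite basis $(e_a)$ has the \emph{discriminant} $\Delta=\det(\operatorname{Tr}(e_ae_b))\in A$, well defined up to a unit. It commutes with base change and is multiplicative on direct products. The fibre of $\Spec B$ over $u\in\Spec A$ is smooth if and only if $\Delta(u)\ne0$.

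\item[(F3)] For a projective scheme $X$, the Hilbert scheme $\Hilb_s(X)$ of subschemes of degree $s$ exists, is projective, and commutes with field extension \cite[Chapter~5]{FGA}. This is needed only in Section~\ref{sec:secant}.
\end{itemize}

\section{Smoothability of finite schemes}\label{sec:smooth}

\subsection{Changing the base}

Irreducibility of the base is easily lost under base change, so we work with a more stable condition.

\begin{defn}
A \emph{weak smoothing} of $R$ is a morphism $Z=\Spec B\to T=\Spec A$, with a $\kk$-rational point $t\in T$ and an isomorphism $Z_t\simeq R$, such that $B$ is a finite free $A$-module and its discriminant is a nonzerodivisor in $A$.
\end{defn}

Three properties follow from (F2).
\begin{itemize}
\item[(a)] A smoothing restricts to a weak smoothing over a small affine neighbourhood of $t$ in $T_\red$. Indeed, there $B$ is free, $A$ is a domain and $\Delta\neq0$.
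\item[(b)] A weak smoothing restricts to a smoothing over any reduced irreducible component of $T$ through $t$, because a nonzerodivisor lies in no minimal prime.
\item[(c)] A weak smoothing remains one after a flat base change $(T',t')\to(T,t)$ with $T'$ affine, because flat ring maps preserve nonzerodivisors.
\end{itemize}

\begin{lem}\label{descent}
Let $\kk\subset\KK$ be a field extension, possibly trivial. If $R_\KK$ is abstractly smoothable over $\KK$, then $R$ has a weak smoothing with base of finite type over $\kk$.
\end{lem}

\begin{proof}
By (a), $R_\KK$ has a weak smoothing $\Spec B\to\Spec A$ over $\KK$. Change a basis $(e_a)$ of $B$ by a matrix with entries in $\KK$, so that it specialises at $t$ to a $\kk$-basis of $\cO(R)$. Let $A_0\subset A$ be the $\kk$-subalgebra generated by the coordinates of $1$ and of the products $e_ae_b$. Then $B_0=\bigoplus A_0e_a$ is an $A_0$-algebra with the same discriminant as $B$. Evaluation at $t$ maps $A_0$ onto $\kk$, and the corresponding fibre of $B_0$ is $\cO(R)$.
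\end{proof}

\begin{proof}[Proof of Proposition~\ref{field}]
If $R_\KK$ is smoothable, use Lemma~\ref{descent} and (b). If $R$ is smoothable, take a weak smoothing over a finitely generated $\kk$-algebra $A$ and tensor it with $\KK$. The ring $A\otimes_\kk\KK$ is Noetherian and flat over $A$, so the result is a weak smoothing of $R_\KK$. Apply (b).
\end{proof}

The next lemma is the heart of the argument.

\begin{lem}[extending a map]\label{extend}
Let $Z\to T$ be a smoothing of $R$, and let $f\colon R\to Y$ be any morphism to a smooth affine variety. Then there is a base change $(T',t')\to(T,t)$ such that $Z'=Z\times_TT'$ is a smoothing of $R$ and $f$ extends to $Z'\to Y$.

Moreover, $T'$ can be taken affine and integral, with $\cO(Z')$ free over $\cO(T')$, and of finite type over $\kk$ if $T$ is.
\end{lem}

\begin{proof}
By (a), we may start from a weak smoothing $\Spec B\to\Spec A$ with basis $(e_a)$. Write $\cO(Y)=\kk[y_1,\dots,y_m]/(g_1,\dots,g_q)$. Substitute $y_j=\sum_ac_{ja}e_a$, with indeterminates $c_{ja}$, into $g_1,\dots,g_q$, and expand the results in the basis. Let $A'$ be the quotient of $A[c_{ja}]$ by all the coefficients obtained. Then, naturally in the $A$-algebra $D$,
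\[
\Hom_{A\text{-alg}}(A',D)=\Hom_{\kk\text{-alg}}(\cO(Y),B\otimes_AD).
\]
If $I\subset D$ is nilpotent, then $B\otimes_AD\to B\otimes_AD/I$ is surjective with nilpotent kernel. So $A'$ inherits the lifting property in (F1) from $\cO(Y)$, and is therefore flat over $A$.

For $D=\kk$, the map $f$ gives a $\kk$-point $t'$ of $\Spec A'$ over $t$. For $D=A'$, the identity gives a morphism $\Spec(B\otimes_AA')\to Y$, which equals $f$ over $t'$. By (c) and (b), any reduced irreducible component $T'$ of $\Spec A'$ through $t'$ is as required.
\end{proof}

\subsection{Abstract and embedded smoothings}

\begin{cor}\label{split}
Let $X$ be any scheme. If $R_1\sqcup R_2\subset X$ is smoothable in $X$, then so is $R_1$.
\end{cor}

\begin{proof}
Map $R_1$ and $R_2$ to the two points of $Y=\Spec(\kk\times\kk)$, and apply Lemma~\ref{extend} to an embedded smoothing. The preimage of the first point is open and closed in $Z'\subset X\times T'$, so it is an embedded smoothing of $R_1$.
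\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i)$\Rightarrow$(ii). The inclusion $R\to X$ factors through the disjoint union $Y$ of affine neighbourhoods of the points of $R$. By Lemma~\ref{extend}, it extends to a morphism $Z\to X$ for some smoothing $Z\to T$. The induced map $g\colon Z\to X\times T$ is finite, since $Z$ is finite over $T$ and $X$ is separated. Over $t$ it is a closed immersion. By Nakayama's lemma, the support of the cokernel of $\cO_{X\times T}\to g_*\cO_Z$ therefore misses $X\times\{t\}$. This support is a closed subset of $g(Z)$, so its image in $T$ is closed. After removing that image from $T$, the map $g$ is a closed immersion.

(ii)$\Rightarrow$(iv) is Corollary~\ref{split}, and (iv)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(i). By Lemma~\ref{descent}, the components of $R$ have weak smoothings over bases $T_j$ of finite type. By (c), they pull back to weak smoothings over $\prod T_j$. Discriminants multiply, so their disjoint union is a weak smoothing of $R$. Apply (b).
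\end{proof}

\section{Linear spans of finite schemes}\label{sec:spans}

In this section $\kk$ is algebraically closed, $S=\kk[x_0,\dots,x_n]$, and $F$ is a nonzero functional on $S_d$. A closed subscheme $Y\subset\PP^n$ \emph{spans} $F$ if $F$ vanishes on $I(Y)_d$, that is, if $[F]\in\langle\nu_d(Y)\rangle$.

\subsection{Minimal spanning schemes}

The statements of this subsection are variants of ones in \cite{BGL,BB}.

\begin{lem}\label{interp}
If $R\subset\PP^n$ is finite of degree at most $m+1$, then $S_m\to H^0(\cO_R(m))$ is onto.
\end{lem}

\begin{proof}
Work in an affine chart containing $R$. The polynomials of degree at most $0,1,2,\dots$ give an increasing chain of subspaces of $\cO(R)$, all containing $1$. If two consecutive terms agree, they are stable under multiplication by the coordinates, and so equal $\cO(R)$. Thus the chain grows strictly until it reaches $\cO(R)$.
\end{proof}

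A finite scheme $R$ spans $F$ exactly when $F(g)=\lambda(g|_R)$ for some functional $\lambda$ on the module $H^0(\cO_R(d))\simeq\cO(R)$. Call $\lambda$ \emph{nondegenerate} if it vanishes on no nonzero submodule. This means that $a\mapsto a\lambda$ is injective on $\cO(R)$ or, counting dimensions, that $\lambda$ generates the dual module. So $R$ has a nondegenerate functional if and only if it is Gorenstein.

We call $R$ \emph{minimal for $F$} if it spans $F$ with $\lambda$ nondegenerate. Every finite scheme spanning $F$ contains a minimal one: divide by the largest submodule contained in $\ker\lambda$.

\begin{lem}\label{contain}
Let $R$ be minimal for $F$, with $\deg R\le r$, and let $Y$ span $F$. Then $R\subset Y$ in each of the following cases:
\begin{enumerate}
\item $Y$ is defined as a scheme by forms of degree at most $d-r+1$;
\item $Y$ is finite of degree at most $d-r+1$.
\end{enumerate}
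\end{lem}

\begin{proof}
(i) Let $g\in I(Y)_m$ with $m\le d-r+1$. By Lemma~\ref{interp}, the image of $gS_{d-m}$ in $H^0(\cO_R(d))$ is the submodule $g\cdot H^0(\cO_R(d-m))$. As $F$ kills $gS_{d-m}$, this submodule is zero. Hence $g|_R=0$.

(ii) The scheme $R\cup Y$ has degree at most $d+1$. By Lemma~\ref{interp}, all sections of $\cO_{R\cup Y}(d)$ vanishing on $Y$ come from $I(Y)_d$. Their restrictions to $R$ form a submodule killed by $\lambda$, so they are zero. Thus the ideal of $Y$ vanishes on $R$.
\end{proof}

\subsection{Catalecticants of small rank}

The following is a special case of theorems of Eakin--Sathaye \cite{ES} and Green \cite{Gr}. It has a direct proof by the pigeonhole principle.

\begin{lem}\label{pigeon}
Let $G$ be a graded quotient ring of $S$ with $\dim G_i\le i$ for some $i\ge1$. Then $G_i=\ell G_{i-1}$ for some $\ell\in S_1$.
\end{lem}

\begin{proof}
Assume $G_i\ne0$. For linear forms $\ell_1,\dots,\ell_i$ put $V_j=\ell_1\cdots\ell_jG_{i-j}$, so that
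\[
G_i=V_0\supset V_1\supset\dots\supset V_i .
\]
Let $\Omega\subset(S_1)^i$ be the dense open set where every $V_j$ has its largest possible dimension. There $V_i\ne0$, since products of linear forms span $G_i$. So the $i+1$ dimensions lie in $\{1,\dots,i\}$, and for some $j<i$ we have $V_j=V_{j+1}$ throughout $\Omega$. In particular, on $\Omega$,
\[
\ell_1\cdots\ell_jG_{i-j}\subset\ell_{j+1}G_{i-1}.
\]
Fix $\ell_{j+1},\dots,\ell_i$ to be the last entries of a point of $\Omega$. The inclusion is then a closed condition on $(\ell_1,\dots,\ell_j)$ which holds on a nonempty open set, so it always holds. Its left hand sides together span $G_i$.
\end{proof}

\begin{prop}\label{cactus}
Let $r\le i\le d-r$. If the form $(g,h)\mapsto F(gh)$ on $S_i\times S_{d-i}$ has rank at most $r$, then $F$ is spanned by a finite scheme of degree at most $r$.
\end{prop}

\begin{proof}
By symmetry assume $i\le d-i$. Let $G$ be the graded quotient ring of $S$ with
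\[
G_m=S_m/\{g: F(gS_{d-m})=0\}\quad(0\le m\le d),\qquad G_m=0\quad(m>d).
\]
Then $F$ pairs $G_m$ perfectly with $G_{d-m}$, and $\dim G_i\le r\le i$. Take $\ell$ from Lemma~\ref{pigeon}. We have $G_m=\ell G_{m-1}$ for all $m\ge i$. Dually, multiplication by $\ell$ is injective on $G_m$ for all $m\le d-i$. In particular $\ell\colon G_{i-1}\to G_i$ is bijective, and $\ell^2$ is injective on $G_{i-1}$.

For $x\in S_1$ define an endomorphism $M_x$ of $G_{i-1}$ by $\ell M_xw=xw$. Then $M_x$ is linear in $x$, and $M_\ell$ is the identity. These endomorphisms commute, because $\ell^2M_xM_yw=xyw$. So $g(M)$ is defined for every $g\in S$. Let $e\in G_{i-1}$ be the class of $\ell^{i-1}$. The ideal
\[
J=\{g\in S: g(M)e=0\}
\]
contains $\ell-1$ and has codimension at most $\dim G_{i-1}\le r$. It defines a finite subscheme $R$, of degree at most $r$, in the chart $\Spec S/(\ell-1)$ of $\PP^n$.

To see that $R$ spans $F$, write $[g]$ for the class of $g$ in $G$. We have
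\[
g(M)e=[g]\quad(g\in S_{i-1}),\qquad \ell^mh(M)w=hw\quad(h\in S_m,\ w\in G_{i-1}).
\]
It suffices to check both identities on products of linear forms. In the first, each $M_x$ replaces one factor $\ell$ of $e$ by $x$. The second is the definition of $M_x$, applied $m$ times. As $S_d=S_{d-i+1}S_{i-1}$, together they give
\[
[g]=\ell^{d-i+1}g(M)e\quad\text{for all }g\in S_d .
\]
Hence $F$ vanishes on $J\cap S_d=I(R)_d$.
\end{proof}

\section{Secant varieties of Veronese reembeddings}\label{sec:secant}

\subsection{Points of the secant variety}\label{sec:points}

Let $\kk$ be arbitrary again. Let $W$ be either $S_d$ or $H^0(\cO_X(d))$, so that $X$ embeds in $\PP(W^*)$. Denote by $H_s\subset\Hilb_s(X)$ the reduced closure of the open locus of smooth subschemes. Each generic point $\eta$ of $H_1,\dots,H_r$ gives a finite scheme over the residue field $\kappa(\eta)$, with a linear span in $\PP(W^*)_{\kappa(\eta)}$. As defined in \cite[Section~6.1]{BJ}, $\sigma_r(\nu_d(X))$ is the reduced closure of the union of the images of these spans in $\PP(W^*)$. The next lemma is standard, compare \cite[Section~2]{BB}.

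\begin{lem}\label{points}
Let $d\ge r-1$. A $\kb$-point of $\PP(W^*)$ lies on $\sigma_r(\nu_d(X))$ if and only if it lies in the span of a finite $Q\subset X_{\kb}$ of degree at most $r$ which is smoothable in $X_{\kb}$.
\end{lem}

\begin{proof}
By Lemma~\ref{interp}, for $s\le r$ the spans form a $\PP^{s-1}$-bundle over $H_s$, closed in $H_s\times\PP(W^*)$. Its total space is projective, and the fibres over the generic points are dense in it. So $\sigma_r(\nu_d(X))$ is the union of the images of these bundles.

It remains to identify $H_s(\kb)$. The projection $\Hilb_s(X_{\kb})\to\Hilb_s(X)$ is open, so taking preimages commutes with closure, and we may assume $\kk=\kb$. An embedded smoothing of $Q$ gives a map $T\to\Hilb_s(X)$ which sends the generic point into $H_s$. Hence $[Q]\in H_s$. Conversely, the universal family over a component of $H_s$ through $[Q]$ is an embedded smoothing of $Q$.
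\end{proof}

Linear spans and the matrices $\phi_\cE$ commute with field extension, and closed subsets of $\PP(W^*)$ are determined by their $\kb$-points. By Lemma~\ref{points}, we may therefore assume $\kk=\kb$ from now on. This may make a singular $X$ nonreduced, which does not affect the arguments below.

\subsection{Smooth subvarieties}

\begin{proof}[Proof of Theorem~\ref{section}]
The inclusion $\subset$ is clear from Lemma~\ref{points}. Let $[F]$ lie in the right hand side. Then $F$ is spanned by $X$, and also by a smoothable $Q\subset\PP^n$ of degree at most $r$. Take $R\subset Q$ minimal for $F$, with functional $\lambda$. Lemma~\ref{contain}(i) gives $R\subset X$.

Choose a linear form $\ell$ vanishing nowhere on $R$. Put $U=X\cap\{\ell\ne0\}$, and trivialise $\cO_U(d)$ by $\ell^d$. The inclusion $R\to U$ extends to $Q$: use (F1) on the components of $Q$ that meet $R$, and a constant map on the others. By Lemmas~\ref{descent} and~\ref{extend}, it extends further to a map $f\colon Z\to U$. Here $Z=\Spec B$ is a smoothing of $Q$ over an irreducible variety $T=\Spec A$, and $B$ is free over $A$.

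Lift the composition $B\to\cO(R)\xrightarrow{\lambda}\kk$ to an $A$-linear map $\Lambda\colon B\to A$. The formula
\[
F_u(g)=\Lambda\bigl(f^*(g/\ell^d)\bigr)(u)\qquad(u\in T(\kk),\ g\in S_d)
\]
defines a morphism $T\to S_d^*$ with $F_t=F$. On the dense set where $\Delta(u)\ne0$, the fibre $Z_u$ consists of at most $r$ reduced points, and $F_u$ is a linear combination of evaluations at their images in $X$. So these $F_u$ lie in the affine cone over $\sigma_r(\nu_d(X))$. The cone is closed, hence it contains $F$.
\end{proof}

\subsection{Determinantal equations}

\begin{proof}[Proof of Theorem~\ref{minors}]
Suppose $[v]$ lies in the span of a finite $Q\subset X$ of degree at most $r$. Then $\phi_\cE(v)$ depends on its first argument only through $H^0(\cE|_Q)$, so
\begin{equation}\label{bound}
\rk\phi_\cE(v)\le r\cdot\rk\cE .
\end{equation}
Together with Lemma~\ref{points}, this gives the inclusions $\subset$ in both parts.

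(i) Let $v\neq0$ satisfy $\rk\phi_{\cO_X(i)}(v)\le r$, and let $F$ be its pullback to $S_d$. Then $F$ is nonzero, is spanned by $X$, and satisfies the hypothesis of Proposition~\ref{cactus}. So some scheme $R$ of degree at most $r$ is minimal for $F$. It is Gorenstein, and it lies in $X$ by Lemma~\ref{contain}(i). By $(\star)$ it is smoothable in $X$. Since $S_d\to H^0(\cO_X(d))$ is onto, $[v]$ lies in the span of $R$, and Lemma~\ref{points} applies.

(ii) Among the Gorenstein subschemes of $X$ of degree at most $r$ that are not smoothable in $X$, choose $R$ of the largest degree. Take a nondegenerate functional on $H^0(\cO_R(d))$, and let $v$ and $F$ be its pullbacks to $H^0(\cO_X(d))$ and $S_d$. They are nonzero by Lemma~\ref{interp}, and $v$ satisfies \eqref{bound} for every $\cE$.

Suppose $[v]\in\sigma_r(\nu_d(X))$. Then $F$ is spanned by some $Q$ which is smoothable in $X$ and has $\deg Q\le r\le d-r+1$. Lemma~\ref{contain}(ii) gives $R\subset Q$. As $R\ne Q$, we get $\deg R<r$.

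If $X$ has a closed point $x$ outside $R$, then $R\sqcup\{x\}$ is Gorenstein, and so is smoothable in $X$ by the choice of $R$. This contradicts Corollary~\ref{split}. Otherwise $X$ is finite. It then has only finitely many smooth subschemes, so their locus in the Hilbert scheme is closed and $Q$ is one of them. Hence $R\subset Q$ is smooth, again a contradiction. Thus $[v]\notin\sigma_r(\nu_d(X))$.
\end{proof}

\begin{thebibliography}{HJNTY}
\small

\bibitem[BB]{BB} W.~Buczy\'nska, J.~Buczy\'nski, \emph{Secant varieties to high degree Veronese reembeddings, catalecticant matrices and smoothable Gorenstein schemes}, J. Algebraic Geom. 23 (2014), 63--90.

\bibitem[BBM]{BBM} A.~Bernardi, J.~Brachat, B.~Mourrain, \emph{A comparison of different notions of ranks of symmetric tensors}, arXiv:1210.8169.

\bibitem[BGL]{BGL} J.~Buczy\'nski, A.~Ginensky, J.~M.~Landsberg, \emph{Determinantal equations for secant varieties and the Eisenbud--Koh--Stillman conjecture}, J. London Math. Soc. 88 (2013), 1--24.

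\bibitem[BJ]{BJ} J.~Buczy\'nski, J.~Jelisiejew, \emph{Finite schemes and secant varieties over arbitrary characteristic}, arXiv:1703.02770.

\bibitem[BK]{BK} J.~Buczy\'nski, H.~Keneshlou, \emph{Cactus scheme, catalecticant minors, and scheme theoretic equations}, arXiv:2410.21908.

\bibitem[BLR]{BLR} S.~Bosch, W.~L\"utkebohmert, M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[CEVV]{CEVV} D.~Cartwright, D.~Erman, M.~Velasco, B.~Viray, \emph{Hilbert schemes of 8 points}, Algebra Number Theory 3 (2009), 763--795.

\bibitem[CN]{CN} G.~Casnati, R.~Notari, \emph{On the Gorenstein locus of some punctual Hilbert schemes}, J. Pure Appl. Algebra 213 (2009), 2055--2074.

\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES 32 (1967).

\bibitem[ES]{ES} P.~Eakin, A.~Sathaye, \emph{Prestable ideals}, J. Algebra 41 (1976), 439--454.

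\bibitem[FGA]{FGA} B.~Fantechi et al., \emph{Fundamental algebraic geometry: Grothendieck's FGA explained}, Amer. Math. Soc., 2005.

\bibitem[Ga]{Ga} M.~Ga\l\k{a}zka, \emph{Vector bundles give equations of cactus varieties}, Linear Algebra Appl. 521 (2017), 254--262.

\bibitem[Gr]{Gr} M.~Green, \emph{Restrictions of linear series to hyperplanes, and some results of Macaulay and Gotzmann}, Lecture Notes in Math. 1389, Springer, 1989, 76--86.

\bibitem[HJNTY]{HJNTY} M.~Hoyois, J.~Jelisiejew, D.~Nardin, B.~Totaro, M.~Yakerson, \emph{The Hilbert scheme of infinite affine space and algebraic K-theory}, arXiv:2002.11439.

\bibitem[Je]{Je} J.~Jelisiejew, \emph{Hilbert schemes of points and applications}, arXiv:2205.10584.

\bibitem[LM]{LM} M.~Laurent, B.~Mourrain, \emph{A generalized flat extension theorem for moment matrices}, Arch. Math. 93 (2009), 87--98.

\bibitem[Mu]{Mu} D.~Mumford, \emph{Lectures on curves on an algebraic surface}, Princeton University Press, 1966.

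\bibitem[Po]{Po} B.~Poonen, \emph{The moduli space of commutative algebras of finite rank}, J. Eur. Math. Soc. 10 (2008), 817--836.

\bibitem[Ya]{Ya} M.~Yang, \emph{On the geometry of involutive tableaux: from EDS to Grassmann cactus varieties}, arXiv:2612.43226.

\end{thebibliography}
\end{document}
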